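\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\title[Stochastic model reduction: a short proof]
{Stochastic model reduction: a short proof\\ of weak and strong convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Assing, Flandoli and Pappalettera on equations
driven linearly and quadratically by a fast Ornstein-Uhlenbeck process in a Hilbert space.
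After one use of It\^o's formula, the limit is identified from the fact that, at each fixed time,
the noise is almost independent of the past of the solution.
Convergence in law and convergence in probability come from the same argument, under the original hypotheses.
The argument also applies to the coupled equations of climate modeling.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the convergence theorem behind stochastic model reduction,
the procedure which replaces a system with two time scales by a closed equation for its slow part.

In the framework of Majda, Timofeyev and Vanden Eijnden \cite{MTV},
finitely many \emph{climate variables} $X^\eps$ interact with fast \emph{unresolved variables} $Y^\eps$,
whose self-interaction is modelled by damping and noise. An abstract form of such a system is
\begin{align}
\frac{dX^\eps_t}{dt}&=F(t,X^\eps_t)+\sigma(t,X^\eps_t)Y^\eps_t+\eps\beta(Y^\eps_t,Y^\eps_t),\label{eq:X}\\
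dY^\eps_t&=-\eps^{-2}Y^\eps_t\,dt+\eps^{-2}dW_t,\label{eq:Y}
\end{align}
with $\beta$ bilinear and $W$ an infinite-dimensional Wiener process.
Assing, Flandoli and Pappalettera \cite{AFP} showed that $X^\eps$ converges in law, as $\eps\downarrow0$,
to the solution of a Stratonovich equation in which $\beta$ has turned into an additional independent noise.
For $\beta=0$ they obtained convergence in probability, a result of Wong-Zakai type \cite{WZ}.

For $\beta=0$, their proof follows \cite[Section VI.7]{IW}.
It chooses a time grid whose mesh lies between $\eps^2$ and $\eps^{3/2}$,
expands the increments of $X^\eps$ and of the limit into fourteen terms,
and concludes by discrete martingale estimates and Gronwall's lemma.
For $\beta\neq0$ it also needs a martingale central limit theorem, third conditional moments of the noise,
and an auxiliary equation whose limit is found through a martingale problem.

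Other methods are available for related equations, and they usually begin by removing the singular terms with a corrector.
They differ in the treatment of the oscillating integrals which remain.
The perturbed test function method \cite{PSV}, applied to fluid equations in \cite{DP}, solves a second Poisson equation.
In our setting the solution involves $D\sigma$, which the hypotheses do not allow one to differentiate without smoothing.
Alternatively, one can freeze the slow variable on a time grid \cite{Kh68}, or pass to occupation measures \cite{Ku}.
For finite-dimensional noise and $\beta=0$, Hottovy, McDaniel and Wehr \cite{HMW} combine a maximal inequality
for stationary sequences with the stability theorem of Kurtz and Protter \cite{KP}.

Our simplification is that these oscillating integrals need not be estimated.
A martingale problem only involves their expectations against functionals of the past,
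so by Fubini's theorem it is enough to look at one time $r$.
Up to vanishing errors, $X^\eps_r$ is determined by the noise before time $r-\eps$,
and $\eps Y^\eps_r$ by the noise after time $r-\eps$.
The two are therefore independent in the limit, and this identifies the reduced equation.
The same argument, applied to the pair formed by $X^\eps$ and its limit, gives convergence in probability.
There is no time grid, second corrector, ergodic theorem, central limit theorem,
or theorem on convergence of stochastic integrals.

The ingredients are classical, and what we contribute is their arrangement.
Closest in outline is the work of Pardoux and Veretennikov \cite{PV} on finite-dimensional diffusions,
from which we take the scheme of a corrector followed by tightness and a martingale problem.
Our corrector is the sum of the linear one used in \cite{HMW} and the quadratic one used in \cite[Section 4.1]{AFP}.
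Gaining independence from a short time lag is an old device for mixing processes, see \cite{Kh66}.
Deducing convergence in probability from convergence in law of a pair is an idea found in \cite{KP,GK}.

Here is the plan.

In Section \ref{sec:not}, we state the theorem, and the standard uniqueness result on which we rely.

In Section \ref{sec:red}, we localize and remove the singular terms from \eqref{eq:X}.

In Section \ref{sec:conv}, we carry out the fixed-time argument and obtain both parts of the theorem.

In Section \ref{sec:clim}, which the main proof does not need, we let the climate variables act back on the unresolved ones.

\section{Notation and main result}\label{sec:not}

Let $H_d=\R^d$, let $H_\infty$ be a real separable Hilbert space with orthonormal basis $(\ff_m)_{m\in\N}$,
and fix $T>0$ and $x_0\in H_d$.
Let $(W_t)_{t\in\R}$ be a two-sided Wiener process in $H_\infty$ with covariance $Q$,
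where $Q\ff_m=q_m\ff_m$ and $\sum_mq_m<\infty$.
We write $(\cF_t)_{t\ge0}$ for the usual augmentation of the filtration generated by $(W_s)_{-\infty<s\le t}$.
For $\eps\in(0,1]$, let
\[
Y^\eps_t=\int_{-\infty}^t\eps^{-2}e^{-\eps^{-2}(t-s)}\,dW_s
\]
be the stationary solution of \eqref{eq:Y}, and let $X^\eps$ solve \eqref{eq:X} with $X^\eps_0=x_0$.
The hypotheses are those of \cite{AFP}:
\begin{itemize}
\item[(\textbf{A1})] $F:[0,T]\times H_d\to H_d$ is continuous, and locally Lipschitz in $x$ uniformly in $t$;
\item[(\textbf{A2})] $\sigma:[0,T]\times H_d\to\mathcal L(H_\infty,H_d)$ is of class $C^1$,
and its derivative $D\sigma$ with respect to $x$ is locally Lipschitz in $x$ uniformly in $t$;
\item[(\textbf{A3})] $\beta:H_\infty\times H_\infty\to H_d$ is bilinear and continuous.
\end{itemize}
Equation \eqref{eq:X} only sees $\beta$ on the diagonal,
so from now on we replace $\beta$ by its symmetric part; see Remark \ref{rmk:sym}.

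Denote by $D\sigma[h]=\sum_jh_jD_j\sigma\in\mathcal L(H_\infty,H_d)$ the derivative in the direction $h\in H_d$, and put
\begin{equation}\label{eq:Cb}
C=\frac12\sum_mq_m\,D\sigma[\sigma\ff_m]\,\ff_m,
\qquad
b_{\ell,m}=\sqrt{\frac{q_\ell q_m}{2}}\;\beta(\ff_\ell,\ff_m).
\end{equation}
Note that $\sum_{\ell,m}|b_{\ell,m}|^2<\infty$ by (A3). The reduced equation is
\begin{equation}\label{eq:lim}
d\bar X_t=(F+C)(t,\bar X_t)\,dt+\sigma(t,\bar X_t)\,dW_t+\sum_{\ell,m}b_{\ell,m}\,d\bar W^{\ell,m}_t,
\qquad\bar X_0=x_0,
\end{equation}
where the $\bar W^{\ell,m}$ are standard real Wiener processes, independent of each other and of $W$.
The remaining hypotheses are:
\begin{itemize}
\item[(\textbf{A4})] the solutions of \eqref{eq:X} and \eqref{eq:lim} exist on the whole of $[0,T]$;
\item[(\textbf{A5})] $\sum_mq_m\,\beta(\ff_m,\ff_m)=0$.
\end{itemize}

\begin{thm}[{\cite[Theorem 2.2]{AFP}}]\label{thm:main}
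Let (A1)--(A5) hold.

(i) As $\eps\downarrow0$, the process $X^\eps$ converges to $\bar X$ in law on $C([0,T],H_d)$.

(ii) If $\beta=0$, then $\PP\{\sup_{t\le T}|X^\eps_t-\bar X_t|>\delta\}\to0$ as $\eps\downarrow0$, for every $\delta>0$.
\end{thm}

\begin{rmk}\label{rmk:sym}
Symmetrizing $\beta$ changes neither $X^\eps$ nor (A5), so it loses no generality.
The convention is tacit in \cite[Sections 2 and 4]{AFP} and explicit in \cite[Section 5]{AFP},
and formula \eqref{eq:Cb} requires it.
For example, take $d=1$, $F=0$, $\sigma=0$, $q_1q_2>0$ and $\beta(y,y')=y_1y_2'-y_2y_1'$.
Then $X^\eps$ is constant, whereas the unsymmetrized formula would give $b_{1,2}\ne0$.
\end{rmk}

We use It\^o calculus \cite[Chapter 4]{DPZ}, Kolmogorov's tightness criterion,
basic facts on weak convergence \cite[Chapter 1]{Bi}, and uniqueness for Lipschitz equations in the following form.
A continuous $\R^n$-valued process $\xi$ \emph{solves the martingale problem} for a drift $\bar u$ and a diffusion matrix $\bar a$ if,
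for every $\varphi\in C_c^\infty(\R^n)$,
\[
\varphi(\xi_t)-\int_0^tL_r\varphi(\xi_r)\,dr,
\qquad\text{where}\quad
L_r\varphi=\langle\bar u(r,\cdot),\nabla\varphi\rangle+\tfrac12\Tr\big(\bar a(r,\cdot)D^2\varphi\big),
\]
is a martingale in the filtration generated by $\xi$.

\begin{thm}[classical]\label{thm:uniq}
Let $\bar u:[0,T]\times\R^n\to\R^n$ and $(g_k)_k:[0,T]\times\R^n\to\ell^2(\N,\R^n)$ be bounded, continuous,
and Lipschitz in $x$ uniformly in $t$, and let $\bar a=\sum_kg_k\otimes g_k$.
Then every solution of the martingale problem for $(\bar u,\bar a)$ starting at $\xi_0\in\R^n$
has the law of the strong solution, starting at $\xi_0$, of
\[
d\xi_t=\bar u(t,\xi_t)\,dt+\sum_kg_k(t,\xi_t)\,dB^k_t,
\]
where the $B^k$ are independent standard real Wiener processes.
\end{thm}

See \cite[Theorem 6.3.4]{SV} for finitely many $B^k$.
In general, the representation theorem \cite[Theorem 8.2]{DPZ} turns a solution of the martingale problem
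into a solution of the equation on some probability space,
and Picard iteration shows that its law does not depend on that space.
The same fact is used in \cite[Section 4.2]{AFP}.

Below, $\Rightarrow$ denotes convergence in law,
and $\lesssim$ hides constants which do not depend on $\eps$ or on the time variables.

\section{Reduction to an averaging problem}\label{sec:red}

We first express both parts of Theorem \ref{thm:main} as convergence in law, and reduce to bounded coefficients.
We then rewrite \eqref{eq:X} without negative powers of $\eps$.

\subsection{Localization}\label{sec:loc}
Set
\[
\xi^\eps=X^\eps,\quad\bar\xi=\bar X\quad\text{in case (i)},
\qquad\qquad
\xi^\eps=(X^\eps,\bar X),\quad\bar\xi=(\bar X,\bar X)\quad\text{in case (ii)}.
\]
In both cases it is enough to prove $\xi^\eps\Rightarrow\bar\xi$.
Indeed, in case (ii) the continuous mapping theorem then gives $\sup_{t\le T}|X^\eps_t-\bar X_t|\Rightarrow0$.

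Multiply $F$ and $\sigma$ by a smooth compactly supported function of $x$ which equals $1$ for $|x|\le R$,
compute $C$ from the new $\sigma$, and call the resulting processes $\xi^{\eps,R}$ and $\bar\xi^R$.
By pathwise uniqueness, $\xi^{\eps,R}=\xi^\eps$ almost surely on the event that either has supremum norm less than $R$,
and likewise for $\bar\xi^R$ and $\bar\xi$.
Suppose that $\xi^{\eps,R}\Rightarrow\bar\xi^R$ for every $R$.
Given an open set $O$ of paths, let $O_R$ be the open subset of paths in $O$ with norm less than $R$.
By the portmanteau theorem,
\[
\liminf_{\eps\downarrow0}\PP\{\xi^\eps\in O\}
\ge\liminf_{\eps\downarrow0}\PP\{\xi^{\eps,R}\in O_R\}
\ge\PP\{\bar\xi^R\in O_R\}
=\PP\{\bar\xi\in O_R\}.
\]
By (A4), the right-hand side tends to $\PP\{\bar\xi\in O\}$ as $R\to\infty$, and so $\xi^\eps\Rightarrow\bar\xi$.

Hence we may assume that $F$ and $\sigma$ have compact support.
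Then $F,\sigma,\partial_t\sigma,D\sigma,C$ are bounded and continuous,
and $F,\sigma,C$ are Lipschitz in $x$ uniformly in $t$.

\subsection{Removal of the singular terms}
Put $Z^\eps=\eps Y^\eps$. Each $Z^\eps_t$ has the Gaussian law $\mu=N(0,Q/2)$, and the system becomes
\begin{equation}\label{eq:XZ}
\frac{dX^\eps_t}{dt}=F(t,X^\eps_t)+\eps^{-1}\big(\sigma(t,X^\eps_t)Z^\eps_t+\beta(Z^\eps_t,Z^\eps_t)\big),
\qquad
dZ^\eps_t=-\eps^{-2}Z^\eps_t\,dt+\eps^{-1}dW_t.
\end{equation}

\begin{lem}\label{lem:ou}
The process $Z^\eps$ has the following properties, where limits are taken as $\eps\downarrow0$.
\begin{itemize}
\item[(a)] $\sup_{\eps,t}\E|Z^\eps_t|^p<\infty$ for every $p\ge1$.
\item[(b)] $\eps\sup_{t\le T}|Z^\eps_t|^2\to0$ in probability.
\item[(c)] For each $r\in(0,T]$ there are random variables $\zeta^\eps_r$, $\eps<r$, independent of $\cF_{r-\eps}$,
such that $Z^\eps_r-\zeta^\eps_r\to0$ in probability and $\zeta^\eps_r\Rightarrow\mu$.
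\end{itemize}
\end{lem}

\begin{proof}
Part (a) holds because $\mu$ has all moments.

For (b), let $S=\sup_{t\le1}|Z^1_t|$.
By \eqref{eq:XZ}, $S\le|Z^1_0|+\int_0^1|Z^1_t|\,dt+\sup_{t\le1}|W_t|$, so $\E S^6<\infty$.
By Brownian scaling, $(Z^\eps_{\eps^2t})_{t\ge0}$ has the law of the stationary process $Z^1$.
Covering $[0,T]$ with intervals of length $\eps^2$, we obtain
\[
\E\Big[\big(\eps\sup_{t\le T}|Z^\eps_t|^2\big)^3\Big]\le\eps^3\lceil T\eps^{-2}\rceil\,\E S^6\to0.
\]

For (c), take
$\zeta^\eps_r=\eps^{-1}\int_{r-\eps}^re^{-\eps^{-2}(r-s)}\,dW_s=Z^\eps_r-e^{-1/\eps}Z^\eps_{r-\eps}$.
\end{proof}

For $z\in H_\infty$, and with $F,\sigma,D\sigma$ evaluated at $(t,x)$, define
\begin{equation}\label{eq:uv}
u(t,x,z)=F+D\sigma[\sigma z+\beta(z,z)]\,z,
\qquad
v(t,x,z)=\sigma+\beta(z,\cdot).
\end{equation}

\begin{lem}\label{lem:ito}
As $\eps\downarrow0$,
\begin{equation}\label{eq:approx}
\sup_{t\le T}\Big|X^\eps_t-x_0-\int_0^tu(s,X^\eps_s,Z^\eps_s)\,ds-\int_0^tv(s,X^\eps_s,Z^\eps_s)\,dW_s\Big|\to0
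\end{equation}
in probability. Moreover, integrating in $z$,
\begin{equation}\label{eq:means}
\int u\,d\mu=F+C,
\qquad
\int vQv^*\,d\mu=\sigma Q\sigma^*+\sum_{\ell,m}b_{\ell,m}\otimes b_{\ell,m}.
\end{equation}
\end{lem}

\begin{proof}
We write $X,Z$ for $X^\eps,Z^\eps$ and omit the arguments $(t,X_t)$.
The paths $t\mapsto\sigma(t,X_t)$ are $C^1$ and $\beta$ is symmetric, so \eqref{eq:XZ} and It\^o's formula give
\begin{align*}
dX&=F\,dt+\eps^{-1}\sigma Z\,dt+\eps^{-1}\beta(Z,Z)\,dt,\\
d(\eps\,\sigma Z)&=-\eps^{-1}\sigma Z\,dt+\sigma\,dW+D\sigma[\sigma Z+\beta(Z,Z)]Z\,dt
+\eps\big(\partial_t\sigma+D\sigma[F]\big)Z\,dt,\\
d\big(\tfrac\eps2\,\beta(Z,Z)\big)&=-\eps^{-1}\beta(Z,Z)\,dt+\beta(Z,dW)
+\tfrac1{2\eps}\textstyle\sum_mq_m\beta(\ff_m,\ff_m)\,dt.
\end{align*}
The last sum is zero by (A5). When the three lines are added, the other terms of order $\eps^{-1}$ cancel, leaving
\[
d\big(X+\eps\,\sigma Z+\tfrac\eps2\,\beta(Z,Z)\big)=u\,dt+v\,dW+\eps\big(\partial_t\sigma+D\sigma[F]\big)Z\,dt.
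\]
So the supremum in \eqref{eq:approx} is $\lesssim\eps(1+\sup_{t\le T}|Z_t|^2)$, and Lemma \ref{lem:ou}(b) applies.

For \eqref{eq:means}, observe that terms which are odd in $z$ have mean zero under $\mu$,
and that $\int A(z,z)\,\mu(dz)=\frac12\sum_\ell q_\ell A(\ff_\ell,\ff_\ell)$ for every continuous bilinear map $A$.
This gives the first identity at once. Since $vQv^*=\sum_mq_m\,v\ff_m\otimes v\ff_m$, it also gives
\[
\int vQv^*\,d\mu=\sigma Q\sigma^*+\frac12\sum_{\ell,m}q_\ell q_m\,\beta(\ff_\ell,\ff_m)\otimes\beta(\ff_\ell,\ff_m),
\]
which is the second.
\end{proof}

\section{Strong and weak convergence}\label{sec:conv}

We prove one averaging statement, and apply it to the two choices of $\xi^\eps$ made in Section \ref{sec:loc}.

\subsection{Averaging at a fixed time}

\begin{prop}\label{prop:avg}
Let $U$ and $V$ be continuous maps on $[0,T]\times\R^n\times H_\infty$,
with values in $\R^n$ and $\mathcal L(H_\infty,\R^n)$ respectively,
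such that $|U(t,x,z)|+\|V(t,x,z)\|\le K(1+|z|^3)$ for a constant $K$.
Let $\xi_0\in\R^n$, let $\xi^\eps$ be continuous $(\cF_t)$-adapted processes in $\R^n$, and put
\[
\eta^\eps_t=\xi_0+\int_0^tU(s,\xi^\eps_s,Z^\eps_s)\,ds+\int_0^tV(s,\xi^\eps_s,Z^\eps_s)\,dW_s.
\]
Suppose that $\sup_{t\le T}|\xi^\eps_t-\eta^\eps_t|\to0$ in probability.
Then every sequence $\eps\downarrow0$ has a subsequence along which $\xi^\eps$ converges in law
to a solution, starting at $\xi_0$, of the martingale problem for
\[
\bar u(t,x)=\int U(t,x,z)\,\mu(dz),\qquad\bar a(t,x)=\int(VQV^*)(t,x,z)\,\mu(dz).
\]
\end{prop}

\begin{proof}
By the H\"older and Burkholder-Davis-Gundy inequalities and Lemma \ref{lem:ou}(a),
\begin{equation}\label{eq:kolm}
\E|\eta^\eps_t-\eta^\eps_s|^4\lesssim(t-s)\int_s^t\E\big[1+|Z^\eps_r|^{12}\big]\,dr\lesssim(t-s)^2,
\qquad0\le s<t\le T.
\end{equation}
Thus $(\eta^\eps)$ is tight in $C([0,T],\R^n)$ by Kolmogorov's criterion.
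Pass to a subsequence along which $\eta^\eps$ converges in law to a process $\xi$.
Then $\xi$ starts at $\xi_0$, and $\xi^\eps\Rightarrow\xi$ as well.

Fix $\varphi\in C_c^\infty(\R^n)$, times $s<t$,
and a bounded continuous function $\Psi$ on $C([0,T],\R^n)$ which depends only on the path up to time $s$. The function
\[
G(r,x,y,z)=\langle U(r,x,z),\nabla\varphi(y)\rangle+\tfrac12\Tr\big((VQV^*)(r,x,z)\,D^2\varphi(y)\big)
\]
is continuous, and $|G|\lesssim1+|z|^6$.
The stochastic integral in It\^o's formula for $\varphi(\eta^\eps)$ is a square integrable martingale. Hence, by Fubini's theorem,
\begin{equation}\label{eq:mp}
\E\Big[\Psi(\eta^\eps)\big(\varphi(\eta^\eps_t)-\varphi(\eta^\eps_s)\big)\Big]
=\int_s^t\E\Big[\Psi(\eta^\eps)\,G(r,\xi^\eps_r,\eta^\eps_r,Z^\eps_r)\Big]\,dr.
\end{equation}

Now fix $r\in(s,t]$ and let $\eps<r-s$.
By the hypothesis, \eqref{eq:kolm} and Lemma \ref{lem:ou}(c), the difference between the vectors
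\[
\big(\Psi(\eta^\eps),\,\xi^\eps_r,\,\eta^\eps_r,\,Z^\eps_r\big)
\qquad\text{and}\qquad
\big(\Psi(\eta^\eps),\,\eta^\eps_{r-\eps},\,\eta^\eps_{r-\eps},\,\zeta^\eps_r\big)
\]
tends to zero in probability.
In the second vector, the first three entries are $\cF_{r-\eps}$-measurable
and converge jointly in law to $(\Psi(\xi),\xi_r,\xi_r)$.
The last entry is independent of $\cF_{r-\eps}$ and converges in law to $\mu$.
Therefore both vectors converge in law to $(\Psi(\xi),\xi_r,\xi_r,\zeta)$,
where $\zeta$ has law $\mu$ and is independent of $\xi$.

By Lemma \ref{lem:ou}(a), the variables $\Psi(\eta^\eps)G(r,\xi^\eps_r,\eta^\eps_r,Z^\eps_r)$
are bounded in $L^2$, uniformly in $\eps$ and $r$.
Their expectations are thus bounded and, by uniform integrability, converge for each $r$ to
\[
\E\big[\Psi(\xi)\,G(r,\xi_r,\xi_r,\zeta)\big]=\E\big[\Psi(\xi)\,L_r\varphi(\xi_r)\big].
\]
The left-hand side of \eqref{eq:mp} is the expectation of a bounded continuous function of $\eta^\eps$.
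Using dominated convergence on the right-hand side, we conclude that
\[
\E\Big[\Psi(\xi)\Big(\varphi(\xi_t)-\varphi(\xi_s)-\int_s^tL_r\varphi(\xi_r)\,dr\Big)\Big]=0.
\]
As $\varphi,s,t,\Psi$ are arbitrary, $\xi$ solves the martingale problem.
\end{proof}

\subsection{Strong convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $\beta=0$. Then $v=\sigma$, and $\bar X$ is $(\cF_t)$-adapted.
By \eqref{eq:approx} and \eqref{eq:lim}, Proposition \ref{prop:avg} applies to $\xi^\eps=(X^\eps,\bar X)$,
with $\xi_0=(x_0,x_0)$ and
\[
U\big(t,(x,x'),z\big)=\begin{pmatrix}u(t,x,z)\\(F+C)(t,x')\end{pmatrix},
\qquad
V\big(t,(x,x'),z\big)=\begin{pmatrix}\sigma(t,x)\\\sigma(t,x')\end{pmatrix}.
\]
Here $V$ does not depend on $z$, and $\int u\,d\mu=F+C$. So the averaged martingale problem is that of the system
\[
d\xi^i_t=(F+C)(t,\xi^i_t)\,dt+\sigma(t,\xi^i_t)\,dW_t,\qquad\xi^i_0=x_0,\qquad i=1,2,
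\]
with the same $W$ in both equations. The strong solution of this system is $(\bar X,\bar X)$.
By Theorem \ref{thm:uniq} with $g_m=\sqrt{q_m}\,V\ff_m$, every limit given by the proposition has the law of $(\bar X,\bar X)$.
Hence $(X^\eps,\bar X)\Rightarrow(\bar X,\bar X)$, which suffices by Section \ref{sec:loc}.
\end{proof}

\subsection{Weak convergence}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:approx}, Proposition \ref{prop:avg} applies to $\xi^\eps=X^\eps$, with $\xi_0=x_0$, $U=u$ and $V=v$.
By \eqref{eq:means}, the averaged martingale problem is that of \eqref{eq:lim}.
Apply Theorem \ref{thm:uniq} with $g_k$ running through the vectors $\sqrt{q_m}\,\sigma\ff_m$ and $b_{\ell,m}$.
It shows that every limit given by the proposition has the law of $\bar X$. Hence $X^\eps\Rightarrow\bar X$.
\end{proof}

\section{Application to climate models}\label{sec:clim}

In the climate equations of \cite[Section 5]{AFP}, the unresolved variables are forced by the climate variables.
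That is, $Y^\eps$ is replaced in \eqref{eq:X} by the solution of
\begin{equation}\label{eq:coupled}
d\tilde Y^\eps_t=\eps^{-2}\big(\Gamma(X^\eps_t)-\tilde Y^\eps_t\big)\,dt+\eps^{-2}dW_t,
\qquad\tilde Y^\eps_0=Y^\eps_0,
\end{equation}
where $\Gamma:H_d\to H_\infty$ is the sum of a linear and a quadratic map.
The proof above covers this coupling directly, once global existence is known.
For global existence in those models we refer to \cite[Proposition 5.1 and Remark 5.2]{AFP}.

\begin{thm}[{compare \cite[Theorem 5.3]{AFP}}]
Let (A1)--(A3) and (A5) hold, and let $\Gamma:H_d\to H_\infty$ be locally Lipschitz.
Let $X^\eps$ solve \eqref{eq:X} with $\tilde Y^\eps$ in place of $Y^\eps$,
and let $\bar X$ solve \eqref{eq:lim} with $F+\sigma\Gamma$ in place of $F$.
If these solutions exist on $[0,T]$, then both conclusions of Theorem \ref{thm:main} hold.
\end{thm}

\begin{proof}
Localize as in Section \ref{sec:loc}, cutting off $\Gamma$ too, and put $\tilde Z^\eps=\eps\tilde Y^\eps$.
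Subtracting \eqref{eq:Y} from \eqref{eq:coupled} gives
\[
|\tilde Z^\eps_t-Z^\eps_t|=\Big|\eps^{-1}\int_0^te^{-\eps^{-2}(t-s)}\,\Gamma(X^\eps_s)\,ds\Big|\le\eps\sup|\Gamma|.
\]
So the localized system has a global solution, and the adapted process $\tilde Z^\eps$ inherits
properties (a)--(c) of Lemma \ref{lem:ou}.
Proposition \ref{prop:avg} uses nothing else about $Z^\eps$, so it holds for $\tilde Z^\eps$.
Moreover, $(X^\eps,\tilde Z^\eps)$ satisfies \eqref{eq:XZ} with $dW_t+\Gamma(X^\eps_t)\,dt$ in place of $dW_t$.
The computation in Lemma \ref{lem:ito} therefore gives \eqref{eq:approx} for $\tilde Z^\eps$, with $u+v\Gamma$ in place of $u$.
Since $\int(u+v\Gamma)\,d\mu=F+\sigma\Gamma+C$, both conclusions follow as in Section \ref{sec:conv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} S. Assing, F. Flandoli, U. Pappalettera,
\emph{Stochastic model reduction: convergence and applications to climate equations},
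J. Evol. Equ. 21 (2021), 3813--3848. Statements and numbering refer to arXiv:2010.05216.

\bibitem{Bi} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem{DPZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions},
2nd ed., Cambridge University Press, 2014.

\bibitem{DP} A. Debussche, U. Pappalettera,
\emph{Second order perturbation theory of two-scale systems in fluid dynamics}, arXiv:2206.07775.

\bibitem{GK} I. Gy\"ongy, N. Krylov,
\emph{Existence of strong solutions for It\^o's stochastic equations via approximations},
Probab. Theory Related Fields 105 (1996), 143--158.

\bibitem{HMW} S. Hottovy, A. McDaniel, J. Wehr,
\emph{A small delay and correlation time limit of stochastic differential delay equations
with state-dependent colored noise}, arXiv:1510.05065.

\bibitem{IW} N. Ikeda, S. Watanabe, \emph{Stochastic Differential Equations and Diffusion Processes},
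2nd ed., North-Holland, 1989.

\bibitem{Kh66} R. Z. Khasminskii,
\emph{A limit theorem for the solutions of differential equations with random right-hand sides},
Theory Probab. Appl. 11 (1966), 390--406.

\bibitem{Kh68} R. Z. Khasminskii,
\emph{On the averaging principle for It\^o stochastic differential equations} (in Russian),
Kybernetika 4 (1968), 260--279.

\bibitem{Ku} T. G. Kurtz, \emph{Averaging for martingale problems and stochastic approximation},
in: Applied Stochastic Analysis, Lecture Notes in Control and Inform. Sci. 177, Springer, 1992, 186--209.

\bibitem{KP} T. G. Kurtz, P. Protter,
\emph{Weak limit theorems for stochastic integrals and stochastic differential equations},
Ann. Probab. 19 (1991), 1035--1070.

\bibitem{MTV} A. J. Majda, I. Timofeyev, E. Vanden Eijnden,
\emph{A mathematical framework for stochastic climate models},
Comm. Pure Appl. Math. 54 (2001), 891--974.

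\bibitem{PSV} G. C. Papanicolaou, D. W. Stroock, S. R. S. Varadhan,
\emph{Martingale approach to some limit theorems},
in: Papers from the Duke Turbulence Conference, Duke University, 1977.

\bibitem{PV} E. Pardoux, A. Yu. Veretennikov,
\emph{On the Poisson equation and diffusion approximation. I},
Ann. Probab. 29 (2001), 1061--1085.

\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{WZ} E. Wong, M. Zakai,
\emph{On the convergence of ordinary integrals to stochastic integrals},
Ann. Math. Statist. 36 (1965), 1560--1564.

\end{thebibliography}

\end{document}
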